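\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\what}{\widehat}
\newcommand{\wilde}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\cpc}{CPC}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\co}{\mathbf{Co}}
\newcommand{\coe}{\mathbf{Co}_{\mathbf{en}}}
\newcommand{\eqac}{\rt/\mathbf{Ac}}
\newcommand{\eqace}{\rt/\mathbf{Ac}_{\mathbf{en}}}
\newcommand{\cpce}{\cpc_{\mathbf{en}}}
\newcommand{\fixe}{\fix_{\mathbf{en}}}

\begin{document}
\title[Landstad duality for maximal coactions]
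{A direct proof of Landstad duality for maximal coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46M15}
\keywords{maximal coaction, Landstad duality, relative commutant,
category equivalence, $C^*$-correspondence}

\begin{abstract}
We give a short proof of the dualities of Kaliszewski, Omland, and Quigg
for maximal coactions, for an arbitrary locally compact group $G$.
If a $G$-algebra $B$ has an equivariant copy of $C_0(G)$ among its
multipliers, then $B\rtimes G$ factors as $A\otimes\KK$, and $A$ carries a
coaction. One identity between unitaries on $L^2(G\times G)$ shows that $B$
and $A\rtimes G$ are the same subset of $M(A\otimes\KK)$.
From this we obtain the category equivalence for nondegenerate
homomorphisms, and then the one for $C^*$-correspondences.
No earlier duality theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

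\emph{Landstad duality} recognizes crossed products by a locally compact
group $G$, and reconstructs the underlying dynamical system up to
isomorphism. It is due to Landstad \cite{landstad} for actions and to Quigg
\cite{quigg} for coactions. The crossed product by a coaction has an action
of $G$ and an equivariant copy of $C_0(G)$ in its multiplier algebra, and
Quigg's theorem says that every such \emph{equivariant action} arises in
this way. In \cite{cldx} this became an equivalence of categories whose
morphisms are nondegenerate homomorphisms.

Kaliszewski, Omland, and Quigg \cite{koq} treated maximal coactions by a
construction of Fischer \cite{fischer}. For an equivariant action on $B$,
the multiplier algebra of the full crossed product $B\rtimes G$ contains a
copy of $\KK=\KK(L^2(G))$, whose relative commutant $\fix B$ carries a
coaction. They proved that $\fix$ is a quasi-inverse of the crossed-product
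functor on maximal coactions, both for the \emph{nondegenerate categories}
\cite[Theorem~5.2]{koq} and for the \emph{enchilada categories}, whose
morphisms come from $C^*$-correspondences \cite[Theorem~7.1]{koq}.

Their argument draws on much of the theory of coactions. It uses Landstad
duality for normal coactions, which rests on an averaging procedure; the
equivalence of normal and maximal coactions \cite{clda}; Fischer's
maximalization theorem, which involves a triple crossed product; and the
maximality of dual coactions and Morita invariance of maximality
\cite{maximal}. The enchilada case needs in addition the destabilization of
correspondences \cite{koqstable} and a computation with balanced tensor
products of coactions.

Here we prove both dualities (Theorems~\ref{nd thm} and \ref{en thm}), with
the same functors, using none of these results. We also drop the assumption
of \cite{koq} that $G$ is second countable and infinite. The idea is as
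follows. Put $A=\fix B$, so that $B\rtimes G=A\otimes\KK$. Then
$M(A\otimes\KK)$ contains $B$, and it also contains $A\rtimes G$ in its
regular representation. We show that these two subalgebras are
\emph{equal}, by tensoring with $\KK$ and factoring the flip on
$L^2(G\times G)$ (Proposition~\ref{key}). Thus there is no isomorphism to
construct, and its equivariance and naturality are immediate. So is the
maximality of the coaction, because the canonical surjection
$A\rtimes G\rtimes G\to A\otimes\KK$ is the identity map. To pass to the
enchilada categories we encode an $A-B$ correspondence as one nondegenerate
homomorphism from $A\oplus B$ to its linking algebra, and apply the
naturality already proved.

We take from the literature the Stone--von Neumann theorem, the basic
constructions of crossed products and enchilada categories that are needed
to state the theorems, and the standard description of correspondences by
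linking algebras. Lemmas~\ref{destab}, \ref{coaction}, and \ref{psi} are
known \cite{maximal, fischer, koq, koqstable}; we prove them so that the
whole argument is in view. The use of linking algebras follows
\cite{enchilada, koq, koqlandstad}, and the device of getting functoriality
of a quasi-inverse for free appears in \cite{koqstable}.

There are other approaches to Landstad duality. Buss and Echterhoff
\cite{BE} obtain it for maximal and exotic coactions by completing an algebra
of averaged elements. In \cite[Section~3]{BEfischer} they describe the result
as a relative commutant, taking the existence theorem of \cite{BE} as their
starting point. Closest in method to our proof is that of Vaes
\cite[Theorem~6.7]{vaes}, who proves Landstad's theorem for regular quantum
groups by computing with multiplicative unitaries and closed spans. His
theorem concerns reduced crossed products, and produces a subalgebra of
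$M(B)$, which in our setting is the normal coaction rather than the maximal
one. Our factorization of the flip is a form of the Kac system identity of
Baaj and Skandalis \cite[Section~6]{BS}, which they use to prove biduality.
What we add is its use to identify $B$ directly with the crossed product of
Fischer's relative commutant.

\section{Preliminaries}\label{prelims}

Let $G$ be any locally compact group, with left Haar measure and modular
function $\Delta$. Tensor products are minimal, and we use leg notation.
A \emph{morphism} from $A$ to $B$ is a nondegenerate homomorphism
$A\to M(B)$; the same symbol denotes its extension to $M(A)$.
For subspaces $S$ and $T$ of a $C^*$-algebra, \emph{$ST$ always denotes the
closed linear span of the products}.

Put $\KK=\KK(L^2(G))$, and regard $C_0(G)\subset M(\KK)$ as multiplication
operators. We write
\[
\lambda_s\xi(t)=\xi(s\inv t),\quad
\rho_s\xi(t)=\Delta(s)^{1/2}\xi(ts),\quad
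\rt_sf(t)=f(ts).
\]
Let $w_G\in M(C_0(G)\otimes C^*(G))\subset M(\KK\otimes C^*(G))$ be the
unitary given by the function $t\mapsto t$. It commutes with
$C_0(G)\otimes 1$, and
\begin{equation}\label{w}
\ad w_G(\rho_s\otimes s)=\rho_s\otimes 1,\qquad
\ad w_G(\lambda_s\otimes 1)=\lambda_s\otimes s,
\end{equation}
because $ts(ts)\inv=e$ and $t(s\inv t)\inv=s$.

For an action $(B,\beta)$ we regard $B$ as a subalgebra of the multiplier
algebra of the full crossed product $B\rtimes_\beta G$, and write $u_s$ for
the canonical unitaries, so that $\beta_s=\ad u_s$. The dual coaction is the
morphism given by $\what\beta(b)=b\otimes 1$ and
$\what\beta(u_s)=u_s\otimes s$. An equivariant morphism $\phi$ extends to a
morphism $\phi\rtimes G$ of the crossed products taking $u_s$ to $u_s$.
By the Stone--von Neumann theorem \cite[Theorem~4.24]{williams},
$C_0(G)\rtimes_\rt G=\KK$, with $u_s=\rho_s$.

A \emph{coaction} $(A,\delta)$ is an injective morphism
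$\delta\colon A\to M(A\otimes C^*(G))$ satisfying
\[
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,\qquad
\delta(A)(1\otimes C^*(G))=A\otimes C^*(G),
\]
where $\delta_G(s)=s\otimes s$. We write $\delta\otimes_*\id$ for
$\delta\otimes\id_\KK$ followed by the flip of the last two factors.
We work with the crossed product in its regular representation
\cite[Appendix~A]{enchilada}. That is, with
$j_A=(\id\otimes\lambda)\circ\delta$ and $j_G(f)=1\otimes f$, it is the
nondegenerate $C^*$-subalgebra
\[
A\rtimes_\delta G=j_A(A)(1\otimes C_0(G))\subset M(A\otimes\KK).
\]
The dual action is $\what\delta_s=\ad(1\otimes\rho_s)$, and for an
equivariant morphism $\phi$, the morphism $\phi\rtimes G$ is the restriction
of $\phi\otimes\id_\KK$. The \emph{canonical surjection}
\[
\Phi_A\colon A\rtimes_\delta G\rtimes_{\what\delta}G\to A\otimes\KK
\]
is the identity on $A\rtimes_\delta G$ and takes $u_s$ to $1\otimes\rho_s$.
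Its range is $j_A(A)(1\otimes\KK)$, which is $A\otimes\KK$ because
$\KK=\lambda(C^*(G))\KK$. By definition, $\delta$ is \emph{maximal} when
$\Phi_A$ is injective.

\subsection*{Relative commutants}

For a morphism $\iota\colon\KK\to M(E)$, consider the $C^*$-algebra
\[
C(E,\iota)=\{a\in M(E):a\iota(k)=\iota(k)a\in E\text{ for all }k\in\KK\}.
\]
For the following lemma see \cite{fischer, koqstable}, and also \cite{BKQT}
for the nonseparable case.

\begin{lem}\label{destab}
\leavevmode
\begin{enumerate}
\item If $S,T$ are closed subspaces of a $C^*$-algebra and
$S\otimes\KK=T\otimes\KK$, then $S=T$.
\item The map $a\otimes k\mapsto a\iota(k)$ gives an isomorphism of
$C(E,\iota)\otimes\KK$ onto $E$.
\item If $\pi\colon A\otimes\KK\to M(D\otimes\KK)$ is a morphism with
$\pi(1\otimes k)=1\otimes k$ for all $k\in\KK$, then $\pi=\phi\otimes\id$
for a unique morphism $\phi\colon A\to M(D)$.
\end{enumerate}
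\end{lem}

\begin{proof}
(1) Slice with a state of $\KK$.

(2) The map extends to a homomorphism because $\KK$ is nuclear. Its kernel,
like any ideal, has the form $I\otimes\KK$, and $I\iota(\KK)=0$ forces $I=0$.
For surjectivity, let $e_{ij}$ be the images under $\iota$ of a system of
matrix units for $\KK$. Fix $x\in E$ and indices $j,l$. The finite partial
sums of $a=\sum_i e_{ij}xe_{li}$ have norm at most $\|x\|$, and become
eventually constant when multiplied on either side by any $e_{mn}$. So the
sum converges strictly, and $ae_{mn}=e_{mj}xe_{ln}=e_{mn}a$. Hence
$a\in C(E,\iota)$, and the range contains $ae_{jl}=e_{jj}xe_{ll}$. Such
elements have dense span in $E$.

(3) Let $e\in\KK$ be a rank-one projection and $a\in A$. Since
$\pi(a\otimes 1)$ commutes with $1\otimes\KK$, it multiplies the corner
$D\otimes e$, and so acts there as $\phi(a)\otimes 1$ for a unique
$\phi(a)\in M(D)$. The difference $\pi(a\otimes 1)-\phi(a)\otimes 1$
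annihilates $(1\otimes\KK)(D\otimes e)(1\otimes\KK)=D\otimes\KK$, so it is
zero. Thus $\phi$ is a homomorphism with $\pi=\phi\otimes\id$, and
$\phi(A)D=D$ by (1).
\end{proof}

\subsection*{$C^*$-correspondences}

This subsection is not needed before Section~\ref{en cat}. An
\emph{$A-B$ correspondence} is a Hilbert $B$-module $X$, not necessarily
full, with a nondegenerate action of $A$ by adjointable operators. Its
multiplier module is $M(X)=\LL(B,X)$. For compatible actions and coactions on
correspondences, and their crossed products, we use the usual definitions
\cite{enchilada, koqlandstad}.

\begin{defn}
Let $\phi\colon A\oplus B\to M(L)$ be a morphism, and put $p=\phi(1,0)$ and
$q=\phi(0,1)$. We call $\phi$ a \emph{linking morphism} if it maps $B$
isomorphically onto $qLq$ and $LqL=L$. We call $\phi$ and $\pi\circ\phi$
\emph{isomorphic} when $\pi\colon L\to L'$ is an isomorphism (required to be
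equivariant if actions or coactions are present).
\end{defn}

If $\phi$ is a linking morphism, then $X=X_\phi:=pLq$ is an $A-B$
correspondence. Left multiplication on $Lq=X\oplus B$ identifies $L$ with the
linking algebra $\KK(X\oplus B)$, and $pM(L)q$ with $M(X)$. Conversely, every
correspondence $X$ comes from the diagonal action of $A\oplus B$ on
$X\oplus B$. In this language the standard facts on linking algebras read as
follows.

\begin{prop}\label{link}
Suppose that $A$ and $B$ both carry actions, or both carry coactions.
\begin{enumerate}
\item Restricting the action or coaction from $L$ to $X_\phi$ gives a
bijection from the isomorphism classes of equivariant linking morphisms
$\phi$ on $A\oplus B$ to the isomorphism classes of $A-B$ correspondences
with a compatible action or coaction.
\item If $\phi$ is an equivariant linking morphism, then $\phi\rtimes G$ is a
linking morphism on $(A\rtimes G)\oplus(B\rtimes G)$. Under \textup{(1)} it
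corresponds to $X_\phi\rtimes G$ with its dual coaction or action.
\end{enumerate}
\end{prop}

For (1) see \cite[2.21, 2.22, 2.27, and 2.30]{enchilada}; note that an action
or coaction making $\phi$ equivariant fixes $p$ and $q$, and is determined by
its values on the generating set $Lq=X\oplus B$. For (2) see
\cite[3.10]{enchilada} and \cite{combes, taco}. These facts are collected in
\cite[Subsection~2.4]{koqlandstad}. Part (2) is little more than the
definition of $X\rtimes G$, since $p(L\rtimes G)q$ is $j_L(X)j_G(C_0(G))$ for
coactions and the closure of $C_c(G,X)$ for actions. In the latter case one
needs $B\rtimes G\to q(L\rtimes G)q$ to be injective. This holds whether or
not $X$ is full, because a covariant representation of $B$ on $H$ is the
compression by $q$ of the induced covariant representation of $L$ on
$Lq\otimes_BH$.

\section{Nondegenerate categories and functors}\label{nd cat}

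\subsection*{Categories}

We keep the names used in \cite{koq}. Coactions and equivariant morphisms
form the category $\co$, and the maximal coactions form its full subcategory
$\co^m$. An \emph{equivariant action} $(B,\beta,\mu)$ is an action
$(B,\beta)$ with an $\rt-\beta$ equivariant morphism
$\mu\colon C_0(G)\to M(B)$. These are the objects of the category $\eqac$,
in which a morphism $(B,\beta,\mu)\to(B',\beta',\mu')$ is an equivariant
morphism $\phi$ with $\phi\circ\mu=\mu'$.

\subsection*{Functors}

The crossed-product functor $\cpc\colon\co\to\eqac$ is given by
\[
\cpc(A,\delta)=(A\rtimes_\delta G,\what\delta,j_G),\qquad
\cpc\phi=\phi\rtimes G,
\]
and $\cpc^m$ is its restriction to $\co^m$.

To go the other way, let $(B,\beta,\mu)$ be an equivariant action, and put
\begin{align*}
E&=B\rtimes_\beta G,&
\iota_B&=\mu\rtimes G\colon\KK\to M(E),\\
V_B&=(\mu\otimes\id)(w_G),&
\wilde\beta&=\ad V_B\circ\what\beta.
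\end{align*}
The \emph{maximal generalized fixed-point algebra} is
$\fix B=\fix(B,\beta,\mu)=C(E,\iota_B)$. From now on we use
Lemma~\ref{destab}(2) to identify
\[
E=\fix B\otimes\KK.
\]
Then $\iota_B(k)=1\otimes k$, and so
\begin{equation}\label{position}
\mu(f)=1\otimes f,\quad u_s=1\otimes\rho_s,\quad V_B=1\otimes w_G,\quad
E=B(1\otimes\KK),
\end{equation}
the last because $E=B\,u(C^*(G))=B\,\mu(C_0(G))\,u(C^*(G))$.

\begin{lem}\label{coaction}
There is a unique coaction $\delta^\mu$ on $\fix B$ such that
$\wilde\beta=\delta^\mu\otimes_*\id$. In other words, $\wilde\beta$ restricts
to a coaction $\delta^\mu$ on $\fix B$.
\end{lem}

\begin{proof}
Write $\iota=\iota_B$ and $V=V_B$. By \eqref{w} and \eqref{position},
$\wilde\beta(\mu(f))=\mu(f)\otimes 1$ and $\wilde\beta(u_s)=u_s\otimes 1$.
Thus $\wilde\beta$ is determined by
\begin{equation}\label{tilde}
\wilde\beta(\iota(k))=\iota(k)\otimes 1,\qquad
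\wilde\beta(b)=V(b\otimes 1)V^*\qquad(k\in\KK,\ b\in B).
\end{equation}
We check that $\wilde\beta$ is a coaction. It is injective, since slicing
with the trivial character of $G$ gives a left inverse. The coaction identity
is clear on $\iota(\KK)$, and holds on $B$ because
$V_{13}V_{12}=(\id\otimes\delta_G)(V)$. Since $V$ is a unitary multiplier of
both $\iota(\KK)\otimes C^*(G)$ and $E\otimes C^*(G)$,
\begin{align*}
\wilde\beta(E)(1\otimes C^*(G))
&=V(B\otimes 1)V^*(\iota(\KK)\otimes C^*(G))\\
&=V(B\iota(\KK)\otimes C^*(G))=E\otimes C^*(G).
\end{align*}
Now flip the factors $\KK$ and $C^*(G)$ and apply Lemma~\ref{destab}(3) to
get a unique morphism $\delta^\mu$ with
$\wilde\beta=\delta^\mu\otimes_*\id$. It inherits injectivity, the coaction
identity, and, by Lemma~\ref{destab}(1), the span condition.
\end{proof}

If $\phi\colon(B,\beta,\mu)\to(B',\beta',\mu')$ is a morphism in $\eqac$,
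then $\phi\rtimes G$ carries $\iota_B$ to $\iota_{B'}$ and $V_B$ to $V_{B'}$,
so it is $\wilde\beta-\wilde{\beta'}$ equivariant by \eqref{tilde}. By
Lemma~\ref{destab}(3),
\begin{equation}\label{fix mor}
\phi\rtimes G=\fix\phi\otimes\id
\end{equation}
for a unique morphism $\fix\phi$, namely the restriction of $\phi\rtimes G$
to $\fix B$, and it is $\delta^\mu-\delta^{\mu'}$ equivariant. This defines
the functor $\fix\colon\eqac\to\co$ of \cite[Definition~5.1]{koq}.

\section{The flip identity}\label{flip sec}

Let $W\in M(C_0(G)\otimes\KK)$ be the function $s\mapsto\lambda_s$, and let
$R\in M(\KK\otimes C_0(G))$ be the function $t\mapsto\rho_t$. Thus
$W=(\id\otimes\lambda)(w_G)$, and on $L^2(G\times G)$
\[
W\xi(s,t)=\xi(s,s\inv t),\qquad R\xi(s,t)=\Delta(t)^{1/2}\xi(st,t).
\]
Define further unitaries by $\Sigma\xi(s,t)=\xi(t,s)$ and
$J\eta(t)=\Delta(t)^{-1/2}\eta(t\inv)$.

\begin{lem}\label{flip}
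$\Sigma W=WR(1\otimes J)$.
\end{lem}

\begin{proof}
We have $R(1\otimes J)\xi(s,t)=\xi(st,t\inv)$, so both sides take $\xi$ to
the function $(s,t)\mapsto\xi(t,t\inv s)$.
\end{proof}

\begin{prop}\label{key}
Let $(B,\beta,\mu)$ be an equivariant action, and put
$(A,\delta)=(\fix B,\delta^\mu)$. Then $A\rtimes_\delta G=B$ as subalgebras
of $M(A\otimes\KK)$. The identity map is an isomorphism
\[
\Theta_B\colon(A\rtimes_\delta G,\what\delta,j_G)\to(B,\beta,\mu)
\]
in $\eqac$, natural in $(B,\beta,\mu)$, and $\delta$ is maximal.
\end{prop}

\begin{proof}
We work in $M(A\otimes\KK\otimes\KK)$. For $b\in B$ we have
$(\delta\otimes_*\id)(b)=V_B(b\otimes 1)V_B^*$. Apply $\lambda$ in the last
leg and flip the last two legs. Since $1\otimes 1\otimes J$ commutes with
$b\otimes 1$, Lemma~\ref{flip} gives
\begin{equation}\label{jb}
(j_A\otimes\id)(b)=\ad(\Sigma W)_{23}(b\otimes 1)=\ad(WR)_{23}(b\otimes 1).
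\end{equation}

Put $N=1\otimes C_0(G)\otimes\KK$. By \eqref{position} we have the following
two facts.
\begin{enumerate}
\item[(a)] $W_{23}=(\mu\otimes\lambda)(w_G)$ is a unitary multiplier of $N$
and of $B\otimes\KK$.
\item[(b)] $R_{23}$ is the function $t\mapsto u_t$. So it commutes with
$1\otimes 1\otimes C_0(G)$, and $\ad R_{23}$ restricts to an automorphism of
$B\otimes C_0(G)=C_0(G,B)$, which acts as $\beta_t$ at the point $t$.
\end{enumerate}
Since $N=(1\otimes 1\otimes C_0(G))N$ and $B\mu(C_0(G))=B$, fact (b) gives
\begin{equation}\label{absorb}
R_{23}(B\otimes 1)R_{23}^*\,N=(B\otimes C_0(G))N=B\otimes\KK.
\end{equation}
Therefore
\begin{align*}
(A\rtimes_\delta G)\otimes\KK
&=(j_A\otimes\id)(A\otimes\KK)\,(1\otimes C_0(G)\otimes 1)\\
&=(j_A\otimes\id)(B)\,N&&\text{by \eqref{position}}\\
&=W_{23}R_{23}(B\otimes 1)R_{23}^*\,N&&\text{by \eqref{jb} and (a)}\\
&=B\otimes\KK&&\text{by \eqref{absorb} and (a)}.
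\end{align*}
By Lemma~\ref{destab}(1), $A\rtimes_\delta G=B$.

Now \eqref{position} says that $j_G=\mu$ and $\what\delta=\beta$. It also
says that $\Phi_A\colon B\rtimes_\beta G\to A\otimes\KK$ fixes every $b$ and
every $u_s$. So $\Phi_A$ is the identity map, and $\delta$ is maximal.
Finally, if $\phi$ is a morphism in $\eqac$ with domain $(B,\beta,\mu)$, then
$(\fix\phi)\rtimes G$ is the restriction to $B$ of
$\fix\phi\otimes\id=\phi\rtimes G$, which is $\phi$. Thus $\Theta$ is
natural.
\end{proof}

\section{Nondegenerate Landstad duality}\label{nd duality}

For the composition in the other order, write $(A^m,\delta^m)$ and $\phi^m$
for the images of a coaction $(A,\delta)$ and a morphism $\phi$ under
$\fix\circ\cpc$. Thus the domain of $\Phi_A$ is $A^m\otimes\KK$.

\begin{lem}\label{psi}
For every coaction $(A,\delta)$ we have $\Phi_A=\psi_A\otimes\id$, where
$\psi_A\colon A^m\to A$ is a $\delta^m-\delta$ equivariant surjection,
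natural in $(A,\delta)$. If $\delta$ is maximal then $\psi_A$ is an
isomorphism.
\end{lem}

\begin{proof}
Since $\Phi_A$ takes $j_G(f)$ to $1\otimes f$ and $u_s$ to $1\otimes\rho_s$,
it takes $1\otimes k$ to $1\otimes k$ for all $k\in\KK$. By
Lemma~\ref{destab}, $\Phi_A=\psi_A\otimes\id$ with $\psi_A(A^m)=A$, and
$\psi_A$ is injective if $\Phi_A$ is. If
$\phi\colon(A,\delta)\to(A',\delta')$ is a morphism in $\co$, then
$\Phi_{A'}\circ(\phi\rtimes G\rtimes G)$ and $(\phi\otimes\id)\circ\Phi_A$
agree on $A\rtimes_\delta G$ and on each $u_s$. Hence they are equal, that
is, $\psi_{A'}\circ\phi^m=\phi\circ\psi_A$.

It remains to see that $\Phi_A$ is
$(\delta^m\otimes_*\id)-(\delta\otimes_*\id)$ equivariant. By \eqref{tilde},
this amounts to
\[
(\delta\otimes_*\id)(b)=\ad(1\otimes w_G)(b\otimes 1)
\quad\text{for }b\in A\rtimes_\delta G\subset M(A\otimes\KK).
\]
It suffices to take $b=1\otimes f$, for which this is clear, and $b=j_A(a)$.
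In the second case the coaction identity shows that the left side is
$(\id\otimes\pi)(\delta(a))$, where $\pi$ is the integrated form of
$s\mapsto\lambda_s\otimes s$. This equals the right side by \eqref{w}.
\end{proof}

\begin{thm}[{\cite{cldx}, \cite[Theorem~5.2]{koq}}]\label{nd thm}
The functor $\cpc^m\colon\co^m\to\eqac$ is an equivalence of categories, and
$\fix$ is a quasi-inverse.
\end{thm}

\begin{proof}
By Proposition~\ref{key}, $\fix$ takes values in $\co^m$ and $\Theta$ is a
natural isomorphism $\cpc^m\circ\fix\simeq\id$. By Lemma~\ref{psi}, $\psi$ is
a natural isomorphism $\fix\circ\cpc^m\simeq\id$.
\end{proof}

\begin{rem}
Fischer's maximalization theorem \cite[Theorem~6.4]{fischer}, an ingredient
of the proof in \cite{koq}, is now a consequence. For any coaction
$(A,\delta)$, Proposition~\ref{key} shows that $\delta^m$ is maximal and that
$A^m\rtimes_{\delta^m}G$ is the canonical copy of $A\rtimes_\delta G$ in
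$M(A^m\otimes\KK)$. The map $\psi_A\rtimes G$ is the restriction of $\Phi_A$
to this copy, so it is an isomorphism.
\end{rem}

\section{Enchilada categories and functors}\label{en cat}

\subsection*{Categories}

The categories $\coe$, $\coe^m$, and $\eqace$ have the objects of $\co$,
$\co^m$, and $\eqac$, respectively. In the first two, a morphism is the
isomorphism class $[X,\zeta]$ of a correspondence with a compatible coaction.
In the third, a morphism $(A,\alpha,\mu)\to(B,\beta,\nu)$ is the class
$[X,\gamma]$ of a correspondence with a compatible action; no condition
involves $\mu$ or $\nu$. Composition is the balanced tensor product
\cite[Theorems~2.8 and 2.15]{enchilada}.

By Proposition~\ref{link}(1), we may write every morphism as $[\phi]$ for an
equivariant linking morphism $\phi$. An equivariant isomorphism
$\theta\colon A'\to A$ gives an invertible morphism $\theta_*$, represented
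by $A$ with $A'$ acting through $\theta$. If $\phi,\phi'$ are equivariant
linking morphisms and $\theta_A,\theta_B,\theta_L$ are equivariant
isomorphisms, then
\begin{equation}\label{transport}
\theta_L\circ\phi'=\phi\circ(\theta_A\oplus\theta_B)
\quad\Longrightarrow\quad
(\theta_B)_*\circ[\phi']=[\phi]\circ(\theta_A)_*.
\end{equation}
Indeed, the maps $x'\otimes b\mapsto\theta_L(x')b$ and
$a\otimes x\mapsto ax$ identify both compositions with $X_\phi$, with $A'$
acting through $\theta_A$.

\subsection*{Functors}

The crossed product gives a functor $\cpce\colon\coe\to\eqace$
\cite[Theorem~3.13]{enchilada}, which agrees with $\cpc$ on objects and takes
$[X,\zeta]$ to $[X\rtimes_\zeta G,\what\zeta]$. Let $\cpce^m$ be its
restriction to $\coe^m$. Proposition~\ref{link}(2) says that
\begin{equation}\label{cpc link}
\cpce[\phi]=[\cpc\phi].
\end{equation}

The assignment $\fixe$ of \cite[Section~7]{koq} agrees with $\fix$ on
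objects. It takes $[X,\gamma]\colon(A,\alpha,\mu)\to(B,\beta,\nu)$ to the
class of
\[
\fix X=\{x\in M(X\rtimes_\gamma G):
\iota_A(k)x=x\iota_B(k)\in X\rtimes_\gamma G\text{ for all }k\in\KK\},
\]
with the operations inherited from $M(X\rtimes_\gamma G)$ and the coaction
\[
\delta^{\mu,\nu}(x)=V_A\what\gamma(x)V_B^*.
\]
The next lemma shows that this is well defined; that it is a functor will
come out of the proof of Theorem~\ref{en thm}. Note that on a direct sum,
each of $\cpc$, $\fix$, $\Theta$, and $\psi$ is computed summand by summand.

\begin{lem}\label{fix link}
Let $[X,\gamma]\colon(A,\alpha,\mu)\to(B,\beta,\nu)$ be given by an
equivariant linking morphism $\phi\colon A\oplus B\to M(L)$. Make $\phi$ a
morphism in $\eqac$ by equipping $L$ with
$\omega(f)=\phi(\mu(f),\nu(f))$. Then $\fix\phi$ is an equivariant linking
morphism, whose correspondence is $(\fix X,\delta^{\mu,\nu})$. Thus
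\[
\fixe[\phi]=[\fix\phi].
\]
\end{lem}

\begin{proof}
Let $\tau$ be the action on $L$, and put $D=\fix(L,\tau,\omega)$. By
\eqref{fix mor} and Proposition~\ref{link}(2),
$\fix\phi\otimes\id=\phi\rtimes G$ is a linking morphism. Cancelling $\KK$ by
Lemma~\ref{destab}(1), we see that $\fix\phi$ is a linking morphism too, with
the same projections $p,q\in M(D)\subset M(L\rtimes_\tau G)$. Its
correspondence is
\[
pDq=D\cap pM(L\rtimes_\tau G)q=D\cap M(X\rtimes_\gamma G).
\]
The elements $\iota_L(k)$ and $V_L$ are the images of
$(\iota_A(k),\iota_B(k))$ and $(V_A,V_B)$ under $\phi\rtimes G$ and
$(\phi\rtimes G)\otimes\id$. Hence for $x\in M(X\rtimes_\gamma G)$,
\[
\iota_L(k)x=\iota_A(k)x,\quad x\iota_L(k)=x\iota_B(k),\quad
\wilde\tau(x)=V_A\what\gamma(x)V_B^*.
\]
The first two equations give $pDq=\fix X$, and the third shows that
$\delta^\omega$ restricts to $\delta^{\mu,\nu}$. Isomorphic linking morphisms
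remain isomorphic in $\eqac$, so $[\fix\phi]$ depends only on $[\phi]$.
\end{proof}

\section{Enchilada Landstad duality}\label{en duality}

\begin{thm}[{\cite[Theorem~7.1]{koq}}]\label{en thm}
The functor $\cpce^m\colon\coe^m\to\eqace$ is an equivalence of categories,
and $\fixe$ is a functor and a quasi-inverse.
\end{thm}

\begin{proof}
Put $F=\cpce^m$ and $H=\fixe$. By Proposition~\ref{key}, $H$ takes values in
$\coe^m$.

Let $f=[\phi]$ be a morphism in $\eqace$, where
$\phi\colon A\oplus B\to M(L)$, and equip $L$ with $\omega$ as in
Lemma~\ref{fix link}. By that lemma and \eqref{cpc link},
$FH(f)=[\cpc(\fix\phi)]$. Naturality of $\Theta$ gives
$\Theta_L\circ\cpc(\fix\phi)=\phi\circ(\Theta_A\oplus\Theta_B)$, so by
\eqref{transport}
\begin{equation}\label{FH}
(\Theta_B)_*\circ FH(f)=f\circ(\Theta_A)_*.
\end{equation}

Next let $g=[\phi]$ be a morphism in $\coe^m$, where again
$\phi\colon A\oplus B\to M(L)$. Since $\cpc\phi$ is already a morphism in
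$\eqac$, Lemma~\ref{fix link} shows that $\phi^m$ is a linking morphism and
$HF(g)=[\phi^m]$. By Lemma~\ref{psi},
\[
\psi_L\circ\phi^m=\phi\circ(\psi_A\oplus\psi_B),
\]
where $\psi_A$ and $\psi_B$ are isomorphisms and $\psi_L$ is surjective.
To see that $\psi_L$ is injective, let $I$ be its kernel and put
$q=\phi^m(0,1)$. Since $\phi\circ\psi_B$ is injective, $\psi_L$ is injective
on $\phi^m(B^m)=qL^mq$. Thus $qIq=0$, so $Iq=0$, and $I=IL^mqL^m=0$. Now
\eqref{transport} gives
\begin{equation}\label{HF}
(\psi_B)_*\circ HF(g)=g\circ(\psi_A)_*.
\end{equation}

By \eqref{HF}, $g$ is determined by $F(g)$, so the functor $F$ is faithful.
By \eqref{FH}, $FH$ preserves compositions and identities. Since $F$ is
faithful, so does $H$. Thus $H$ is a functor, and \eqref{FH} and \eqref{HF}
are natural isomorphisms $FH\simeq\id$ and $HF\simeq\id$.
\end{proof}

\end{document}
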